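\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}

\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathcal P}
\numberwithin{equation}{section}

\begin{document}

\title[Schatten class small Hankel operators]{Schatten class small Hankel operators on Bergman and Fock spaces with arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every radial weight on the unit ball or on $\C^n$, and every $0<p<\infty$, we characterize the small Hankel operators in the Schatten class $S_p$. We also determine the radial weights for which Nehari's theorem and weak factorization hold. They include all radial weights on the ball.
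\end{abstract}

\section{Introduction}

Let $\Sp$ be the unit sphere of $\C^n$, $n\ge1$, and let $\sigma$ be its normalized surface measure. By a \emph{radial weight} we mean a nonzero positive Borel measure $\omega$ on $(0,\infty)$ whose moments
\[
\omega_x=\int_0^\infty r^x\,d\omega(r),\qquad x\ge0,
\]
are finite. It induces the measure $d\mu(r\zeta)=d\omega(r)\,d\sigma(\zeta)$ on $\C^n$. For $q=1,2$, let $A^q_\omega$ be the closure of the holomorphic polynomials in $L^q(\mu)$, and let $P_\omega$ be the orthogonal projection of $L^2(\mu)$ onto $A^2_\omega$. A unit mass at $r=1$ gives the Hardy spaces $H^q$. The definition also covers all radially weighted Bergman and Fock spaces. We impose no smoothness, monotonicity or doubling condition.

For $g\in A^2_\omega$, the Hankel form with symbol $g$ is defined on polynomials by
\[
H_g(f,h)=\int_{\C^n} fh\,\overline g\,d\mu .
\]
We identify it with the operator $f\mapsto H_g(f,\cdot)$, the \emph{small Hankel operator}.

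On the Hardy space of the disk, boundedness and compactness were described by Nehari and Hartman, and membership in the Schatten classes by Peller and Semmes (see \cite{Pe,Se}). For the Hardy and standard Bergman spaces in one and several variables we refer to \cite{CRW,BPS,Zhu}. Janson, Peetre and Rochberg \cite{JPR} proposed a theory of Hankel forms on general weighted spaces. They carried it out under a special identity between reproducing kernels, which holds for the Gaussian weight, and Wallst\'en \cite{Wa} treated $0<p<1$ for that weight. Later work concerns particular classes of weights. Factorization and bounded Hankel forms for doubling weights are studied in \cite{KR,DRWW}, and weights of the type $e^{-|z|^{2\ell}}$ in \cite{CFP1,CFP2}. To our knowledge, the three basic questions (boundedness, compactness and Schatten class membership) have remained open for a general radial weight, even on the disk.

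To state our answer to the first two, put
\[
\kappa_k=1\quad(k\text{ even}),\qquad
\kappa_k=\frac{\omega_k}{\sqrt{\omega_{k-1}\omega_{k+1}}}\le1\quad(k\text{ odd}).
\]

\begin{theorem}\label{T1}
For a radial weight $\omega$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\inf_k\kappa_k>0$.
\item[(b)] There is $C$ such that every $F\in A^1_\omega$ can be written as $F=\sum_i f^ih^i$ with $\sum_i\|f^i\|_{A^2_\omega}\|h^i\|_{A^2_\omega}\le C\|F\|_{A^1_\omega}$.
\item[(c)] $H_g$ is bounded if and only if $g=P_\omega\varphi$ for some $\varphi\in L^\infty(\mu)$.
\end{enumerate}
In that case $\|H_g\|\asymp\inf\{\|\varphi\|_\infty:P_\omega\varphi=g\}$, and $H_g$ is compact if and only if $g=P_\omega\varphi$ for some $\varphi\in C_0(\C^n)$.
\end{theorem}

If $\omega$ has bounded support, then $\omega_{k+1}/\omega_k$ increases to a finite limit, so $\kappa_k\to1$. Thus all these conclusions hold for every radial weight on the ball.

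We turn to the third question. For $0<p<\infty$, the class $S_p$ consists of the compact operators whose singular values lie in $\ell^p$. With $q=\min(p,1)$, the quantity $\|\cdot\|_{S_p}^q$ is subadditive. If $p\le1$, then $\|\cdot\|_{S_p}^p$ is at most the sum of the $p$-th powers of the moduli of the matrix entries. If $p\ge1$, passing to the block diagonal part of an operator does not increase its norm. See \cite[Chapter 1]{Zhu}.

The criterion depends on a length scale determined by the moments:
\[
\tau(x)=\max\{y\in[0,x]:\ \omega_{x-y}\,\omega_{x+y}\le e\,\omega_x^2\},\qquad
\rho(x)=\max\{1,\tau(x)/50\}.
\]
Fix a smooth function $0\le\theta\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. If $g=\sum_jg_j$ is the expansion of $g$ in homogeneous polynomials, set
\[
W_kg=\sum_{j\ge0}\theta\Big(\frac{j-k}{\rho(k)}\Big)\,\frac{\omega_{2j}}{\omega_j}\,g_j,\qquad k=0,1,2,\dots
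\]
Our main result is the following.

\begin{theorem}\label{T2}
Let $\omega$ be any radial weight and $0<p<\infty$. Then $H_g\in S_p$ if and only if the series below converges, and
\[
\|H_g\|_{S_p}^p\asymp\sum_{k\ge0}(k+1)^{n-1}\kappa_k^p\int_\Sp|W_kg|^p\,d\sigma .
\]
The constants depend only on $n$, $p$ and $\theta$.
\end{theorem}

On the ball the factors $\kappa_k$ can be omitted, at the price of constants depending on $\omega$. For the Hardy space $\tau(x)=x$, and the series is the Besov norm in the theorem of Peller and Semmes. For orientation, Laplace's method gives $\tau(x)\asymp x^{1/2}$ for the Gaussian weight and $\tau(x)\asymp x^{(\alpha+2)/(2\alpha+2)}$ for $\exp(-(1-r)^{-\alpha})\,dr$ on $(0,1)$, when $x$ is large.

The proof of necessity for $p<1$ follows an idea that Arroussi, Park and Pau \cite{APP} applied to Toeplitz operators on large Bergman spaces, and which goes back to Semmes \cite{Se} and Luecking \cite{Lu}. One replaces reproducing kernels by well localized test functions, keeps a widely separated subfamily, and absorbs the off-diagonal part of the resulting matrix. We do this twice, first on the sphere and then in the degree variable. The function $\tau$ plays the role that Macbeath regions have in the work of Bampouras and Perfekt \cite{BP} on Paley--Wiener spaces.

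We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The norm of $L^p(\Sp)$ is denoted by $\|\cdot\|_p$. Section 2 collects facts on moments, test functions and polynomials. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Preliminaries and basic properties}

The function $\Phi(x)=\log\omega_x$ is convex and continuous on $[0,\infty)$, and smooth on $(0,\infty)$. For $0\le y\le x$ put
\begin{equation}\label{Delta}
\Delta(x,y)=\Phi(x+y)+\Phi(x-y)-2\Phi(x)=\int(y-|t-x|)_+\,\Phi''(t)\,dt .
\end{equation}
Then $\tau(x)$ is the largest $y\le x$ with $\Delta(x,y)\le1$. For odd $k$ we have $\kappa_k=e^{-\Delta(k,1)/2}$, so $\kappa_k\ge e^{-1/2}$ whenever $\tau(k)\ge1$. For $k>0$, let $E_k\ge0$ be the difference between $\Phi$ and its tangent line at $k$. Finally, put $\lambda(x)=\int_0^xdt/\rho(t)$.

\begin{lemma}\label{Ltau}
The following hold, with constants independent of $\omega$.
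\begin{enumerate}
\item[(a)] $\tau$ is $1$-Lipschitz, and $y\le\tau(x)(1+\Delta(x,y))$ for $0\le y\le x$.
\item[(b)] $E_k(x)\le1$ for $|x-k|\le\tau(k)$. For $|x-k|\le\tau(k)/2$, the $m$-th derivatives of $e^{\pm E_k}$ are bounded by $C_m\tau(k)^{-m}$.
\item[(c)] For $0\le y\le k$,
\[
\lambda(k+y)-\lambda(k-y)\lesssim1+\Delta(k,y)+\log_+\frac{\rho(k)}{\rho(k-y)}+\log_+\frac{\rho(k)}{\rho(k+y)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|x-x'|\le y$, then \eqref{Delta} gives $\Delta(x',y-|x-x'|)\le\Delta(x,y)$. This proves the Lipschitz bound. If $\tau(x)<y\le x$, then $\Delta(x,\tau(x))=1$. Since $\Delta(x,\cdot)$ is convex and vanishes at $0$, we get $\Delta(x,y)\ge y/\tau(x)$.

(b) The first claim follows from $E_k(k+y)+E_k(k-y)=\Delta(k,y)$. The function $e^{E_k}$ has the form $\int r^z\,d\omega(r)$ times an exponential. It is therefore holomorphic and bounded by $e$ in the disk $|z-k|<\tau(k)$. Apply Cauchy's estimates, and use $e^{E_k}\ge1$ on the real axis to treat the reciprocal.

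(c) Let $s(t)=(y-|t-k|)_+$ and $X=\{t:\tau(t)<s(t)/2\}$. For $t\in X$ we have $\tau(t)<t$, hence
\[
1=\Delta(t,\tau(t))\le\tau(t)\int_{|u-t|<s(t)/2}\Phi''(u)\,du .
\]
The condition $|u-t|<s(t)/2$ implies $|u-t|<s(u)$. By Fubini's theorem, $\int_Xdt/\tau(t)\le2\int s\,\Phi''=2\Delta(k,y)$.

If $t\in[k-y,k]\setminus X$, then $\rho(t)\ge s(t)/100$ and $\rho(t)\ge\rho(k-y)-s(t)/50$. Thus $\rho(t)\gtrsim\rho(k-y)+s(t)$, and these points contribute $\lesssim\log(1+y/\rho(k-y))$ to the integral of $1/\rho$. The right half of the interval is similar. Now use $y\le50\rho(k)(1+\Delta(k,y))$.
\end{proof}

In particular, $\rho$ varies by a bounded factor on any interval on which $\lambda$ increases by a bounded amount. Also, if $\rho(k)>1$, then
\begin{equation}\label{near}
k\ge\tau(k)=50\rho(k),\qquad \tau(x)\ge25\rho(k)\quad\text{for }|x-k|\le25\rho(k).
\end{equation}

The next lemma is a standard polygonal approximation; compare \cite{AD}.

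\begin{lemma}\label{Lpoly}
Let $u$ be continuous and convex on an interval $X\supset[x_0,\infty)$. There are points $x_0<x_1<\cdots$, which either tend to $\infty$ or end with the value $\infty$, and affine functions $\ell_1,\ell_2,\dots$ such that:
\begin{enumerate}
\item[(a)] $u-1\le\ell_s\le u$ on $[x_{s-1},x_s]\cap X$.
\item[(b)] If $s\ge1$ and $x_s<\infty$, then $\ell_{s+1}(x)-\ell_s(x)=\delta_s(x-x_s)$, where $\delta_s>0$ and $1/\delta_s\le\min(x_s-x_{s-1},x_{s+1}-x_s)$.
\item[(c)] $\sum_se^{\ell_s}\le Ce^u$ on $X$, with $C$ an absolute constant.
\end{enumerate}
If $u$ is nondecreasing, so is every $\ell_s$.
\end{lemma}

\begin{proof}
Given $x_{s-1}$, let $\ell_s$ be the line of largest slope through $(x_{s-1},u(x_{s-1})-1)$ that stays below $u$ on $[x_{s-1},\infty)$. Put $x_s=\sup\{x:u(x)-\ell_s(x)\le1\}$. By convexity, $u-\ell_s$ takes values in $[0,1]$ between $x_{s-1}$ and $x_s$, and is at least $1$ elsewhere. If $x_s<\infty$, then $u-\ell_s$ equals $1$ at $x_s$ and vanishes at some $\xi_s\in(x_{s-1},x_s)$. The continuity of $u$ therefore prevents the $x_s$ from having a finite limit.

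We have $(\ell_s-\ell_{s+1})(\xi_s)\ge1$ and, if $x_{s+1}<\infty$, also $(\ell_{s+1}-\ell_s)(\xi_{s+1})\ge1$. This gives (b). By (b), for $x\in[x_{s-1},x_s]$ the values $\ell_i(x)$ drop by at least $1$ at each step as $i$ moves away from $\{s-1,s,s+1\}$. The same holds for $x\le x_0$ with $s=1$. This gives (c). The last assertion is clear from the construction.
\end{proof}

\subsection{Kernel estimates and test functions}
For a set $I$ of nonnegative integers, $\PP_I$ denotes the subspace of $H^2$ spanned by the homogeneous polynomials with degree in $I$. We write $\PP[a,N]$ when $I=[a,N]$. The homogeneous polynomials of degree $j$ form a space of dimension $m_j=\binom{j+n-1}{n-1}$, with reproducing kernel $m_j\langle z,\zeta\rangle^j$.

For a sequence $\phi$, let $\phi\cdot f=\sum_j\phi(j)f_j$. If $\phi(j)=\int e^{ijt}d\nu(t)$, then $\phi\cdot f=\int f(e^{it}\,\cdot)\,d\nu(t)$. Such a multiplier is bounded by $\|\nu\|$ in every rotation invariant norm.

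Fix $1\le T\le K$, and put $D=TK^{n-1}$ and
\[
d(\zeta,\eta)=\big(K(1-|\langle\zeta,\eta\rangle|)+T|1-\langle\zeta,\eta\rangle|\big)^{1/2},\qquad\zeta,\eta\in\Sp .
\]
This is a unitarily invariant metric. Indeed, the triangle inequality holds for $(1-|\langle\zeta,\eta\rangle|)^{1/2}=2^{-1/2}\min_t|\zeta-e^{it}\eta|$, and for $|1-\langle\zeta,\eta\rangle|^{1/2}$ by \cite[5.1.2]{Ru}. For $n\ge2$, the variable $w=\langle\zeta,\eta\rangle$ has density proportional to $(1-|w|^2)^{n-2}$ on the disk; for $n=1$ it is uniform on the circle. Hence balls of radius $\frac14$ have measure $\gtrsim1/D$, and balls of radius $R\ge1$ have measure $\lesssim R^{2n}/D$. In particular,
\begin{equation}\label{int}
D\int_\Sp(1+d(\zeta,\eta))^{-2n-1}\,d\sigma(\eta)\lesssim1 .
\end{equation}

A \emph{bump} is a real sequence $\phi$ with two properties. It is supported in an interval of at most $100T$ nonnegative integers $j$, all satisfying $K/100\le j+1\le100K$. Its differences of each order $m\ge0$ are bounded by $C_mT^{-m}$. The constants $C_m$ will depend only on $m$, $n$ and $\theta$. A polynomial $u$ is \emph{adapted} if some bump equals $1$ at all the degrees occurring in $u$.

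\begin{lemma}\label{Lker}
Let $0<p<\infty$, $q=\min(p,1)$ and $A=(2n+1)/q$. Let $\phi$ be a bump, let $u$ be adapted, and put $u^*(\zeta)=\sup_{\eta\in\Sp}|u(\eta)|(1+d(\zeta,\eta))^{-A}$. Then
\begin{enumerate}
\item[(a)] $\big|\sum_j\phi(j)\langle\eta,\zeta\rangle^j\big|\le C_NT(1+d(\zeta,\eta))^{-N}$ for every $N$;
\item[(b)] $\|u^*\|_p\lesssim\|u\|_p$ and $\|\phi\cdot u\|_p\lesssim\|u\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $\sum\phi(j)w^j$ by $(1-w)^m$ replaces $\phi$ by its $m$-th difference. Also $|w|^j\le e\cdot e^{-K(1-|w|)/100}$ for $|w|\le1$ and $j+1\ge K/100$. This proves (a).

Part (b) is Peetre's maximal function argument. Since $K^{1-n}m_j\phi(j)$ is a bump, (a) gives
\begin{equation}\label{rep}
|\phi\cdot u(\zeta)|\le C_ND\int_\Sp(1+d(\zeta,\xi))^{-N}|u(\xi)|\,d\sigma(\xi).
\end{equation}
Thus $|\phi\cdot u|\lesssim u^*$ by \eqref{int}. Now use \eqref{rep} with $N=A$ and a bump that reproduces $u$. By the triangle inequality for $d$,
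\[
u^*(\zeta)\lesssim D\int_\Sp\frac{|u(\xi)|\,d\sigma(\xi)}{(1+d(\zeta,\xi))^{A}}
\le u^*(\zeta)^{1-q}D\int_\Sp\frac{|u(\xi)|^q\,d\sigma(\xi)}{(1+d(\zeta,\xi))^{2n+1}} .
\]
Divide by $u^*(\zeta)^{1-q}$, and apply \eqref{int} and Schur's test in $L^{p/q}$.
\end{proof}

\subsection{Factorization of polynomials}
We need the theorem of Coifman, Rochberg and Weiss \cite{CRW}.

\begin{otherth}\label{TA}
Every $F\in H^1$ can be written as $\sum_if^ih^i$, where $f^i,h^i\in H^2$ and $\sum_i\|f^i\|_2\|h^i\|_2\le C_n\|F\|_1$.
\end{otherth}

Let $0\le a\le N$ be integers. For $F\in\PP[2a,2N]$, let $\pi_{a,N}(F)$ be the infimum of $\sum\|f^i\|_2\|h^i\|_2$ over the finite sums $F=\sum f^ih^i$ with $f^i,h^i\in\PP[a,N]$. This is a rotation invariant norm on a finite dimensional space. For $n=1$ the next lemma is known (see \cite{Ro,NF}), and Step 1 recalls a proof.

\begin{lemma}\label{Lfac}
We have $\pi_{a,N}(F)\le C_n\|F\|_1$ for all $F\in\PP[2a,2N]$.
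\end{lemma}

\begin{proof}
\emph{Step 1: $n=1$.} After dividing by $z^{2a}$, we may assume $a=0$. Split $F$ with the three multipliers
\[
1-\frac{|j-N|}{N+1},\qquad\frac{(N-j)_+}{N+1},\qquad\frac{(j-N)_+}{N+1}.
\]
The first piece is $(N+1)^{-1}\int F(\zeta)\big(\sum_{j=0}^N\bar\zeta^jz^j\big)^2d\sigma(\zeta)$, so its norm is at most $\|F\|_1$. For the second, write $F=fh$ with $\|f\|_2\|h\|_2=\|F\|_1$. The piece is unchanged if $f$ and $h$ are truncated at degree $N$, and its multiplier is $N/(N+1)$ times a Fej\'er multiplier. So its norm is also at most $\|F\|_1$. The third piece reduces to the second by reversing the coefficients.

\emph{Step 2: $N+1\le100(a+1)$.} Let $\widetilde F=\sum m_jF_j$. Bernstein's inequality on circles gives $\|\widetilde F\|_1\lesssim(N+1)^{n-1}\|F\|_1$. Moreover,
\[
F(z)=\int_\Sp\widetilde F(\langle z,\zeta\rangle\zeta)\,d\sigma(\zeta).
\]
Apply Step 1 to each polynomial $w\mapsto\widetilde F(w\zeta)$. A polynomial $f$ of one variable with degrees in $[a,N]$ satisfies $\|f(\langle\cdot,\zeta\rangle)\|_2^2\le\|f\|_2^2/m_a$. Hence $\pi_{a,N}(F)\le3\|\widetilde F\|_1/m_a\lesssim\|F\|_1$.

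\emph{Step 3: $N+1>100(a+1)$.} Let $V_m$ be the de la Vall\'ee Poussin multiplier, equal to $1$ on $[0,m]$ and to $0$ on $[2m,\infty)$. It comes from a measure of norm at most $3$. Take $m=3(a+1)$ and $m'=\lfloor N/2\rfloor$. Step 2 applies to $V_m\cdot F$ with the interval $[a,m]$, and to $(1-V_{m'})\cdot F$ with the interval $[\lfloor N/4\rfloor,N]$.

The multiplier $V=V_{m'}-V_m$ vanishes outside $(3a,N)$. By Theorem \ref{TA}, it remains to show that $\pi_{a,N}(V\cdot(fh))\lesssim\|f\|_2\|h\|_2$ for $f,h\in H^2$. We may discard all terms of $f$ and $h$ of degree above $N$. The estimate is immediate if $f,h\in\PP[a,N]$. By bilinearity and symmetry, we are left with $f$ of degree less than $a$. Terms of $h$ of degree less than $2a$ can then be discarded too.

For multi-indices with $|\alpha|=a$, put $h^\alpha=\sum_j\frac{(j-a)!}{j!}\partial^\alpha h_j$. Euler's identity gives
\[
fh=\sum_{|\alpha|=a}\frac{a!}{\alpha!}\,(z^\alpha f)\,h^\alpha ,
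\]
and all the factors lie in $\PP[a,N]$. We have $\sum\frac{a!}{\alpha!}\|z^\alpha f\|_2^2=\|f\|_2^2$. A computation on monomials, using $\|z^\gamma\|_2^2=(n-1)!\,\gamma!/(n-1+|\gamma|)!$, gives
\[
\sum_{|\alpha|=a}\frac{a!}{\alpha!}\|h^\alpha\|_2^2=\sum_{j\ge2a}\frac{m_j}{m_{j-a}}\|h_j\|_2^2\le2^{n-1}\|h\|_2^2 .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $b_k=(\omega_{2k}/\omega_k)g_k$. The unitary map $f\mapsto\sum\omega_{2j}^{1/2}f_j$ from $A^2_\omega$ onto $H^2$ transforms $H_g$ into the form
\begin{equation}\label{Gamma}
\Gamma(f,h)=\sum_{j,j'}e^{-\Delta(j+j',|j-j'|)/2}\int_\Sp f_jh_{j'}\,\overline{b_{j+j'}}\,d\sigma .
\end{equation}
Let $\mathcal F_N$ denote the Fej\'er means with respect to the rotations $z\mapsto e^{it}z$. These rotations form a strongly continuous unitary group on $A^2_\omega$. Therefore $\|H_{\mathcal F_Ng}\|\le\|H_g\|$, and $H_{\mathcal F_Ng}\to H_g$ in norm if $H_g$ is compact.

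\subsection{Boundedness}
(a)$\Rightarrow$(b). Every element of $A^1_\omega$ is an absolutely convergent sum of polynomials, with control of the sum of the norms. So let $F\ne0$ be a polynomial. We cut it into blocks, in the manner of Harutyunyan and Lusky \cite{HL}.

Apply Lemma \ref{Lpoly} to $\Phi$ with $x_0=0$, and write $e^{\ell_s(x)}=w_sr_s^x$. Put
\[
M(r)=\|F(r\,\cdot)\|_1,\qquad N_s(F)=w_sM(r_s)=\|e^{\ell_s}\cdot F\|_1 .
\]
By Hardy's convexity theorem on slices, $\log M(e^t)$ is convex and nondecreasing in $t$. Apply Lemma \ref{Lpoly} to this function, starting from $\log r_1$. We get $c_i>0$ and $y_i\ge0$ such that $\sum c_ir^{y_i}\lesssim M(r)$ for all $r>0$, with the reverse inequality for $r\ge r_1$. Consequently,
\begin{equation}\label{sumN}
\sum_sN_s(F)\lesssim\sum_ic_i\sum_se^{\ell_s(y_i)}\lesssim\sum_ic_i\,\omega_{y_i}\lesssim\int M\,d\omega=\|F\|_{A^1_\omega}.
\end{equation}

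Let $\chi(y)=\min(1,y_+)$. Put $\chi_0=1$ and $\chi_s(j)=\chi(\delta_s(j-x_s))$ for $s\ge1$, with $\chi_s=0$ if $x_s=\infty$. Then $F$ is the finite sum of the polynomials $F^s=(\chi_{s-1}-\chi_s)\cdot F$. The degrees of $F^s$ lie in $[x_{s-1},x_s+1/\delta_s]$, or in $[x_{s-1},\infty)$ if $x_s=\infty$. By Lemma \ref{Lpoly},
\begin{equation}\label{flat}
\Phi\le\ell_s+2\quad\text{on this interval.}
\end{equation}
The functions $A(y)=e^{-y}\chi(y)$ and $B(y)=e^y(1-\chi(y))$ belong to $W^{1,2}(\mathbb R)$, so they are Fourier transforms of integrable functions. Moreover,
\[
e^{\ell_s}(\chi_{s-1}-\chi_s)=e^{\ell_s}-A(\delta_s(\cdot-x_s))\,e^{\ell_{s+1}}-B(\delta_{s-1}(\cdot-x_{s-1}))\,e^{\ell_{s-1}},
\]
where terms with nonexistent indices are omitted. Thus $N_s(F^s)\lesssim N_{s-1}(F)+N_s(F)+N_{s+1}(F)$. In view of \eqref{sumN}, it suffices to factor each $F^s$ at a cost $\lesssim N_s(F^s)$.

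Remove the lowest and the highest homogeneous term of $F^s$ if their degrees are odd. This increases $N_s$ by a factor of at most $3$. Unless it is zero, the remainder belongs to some $\PP[2a,2N]$ such that \eqref{flat} holds on $[2a,2N]$. For $f\in\PP[a,N]$ we then have $\|f\|^2_{A^2_\omega}\le e^2w_s\|f(r_s\,\cdot)\|_2^2$. Lemma \ref{Lfac}, applied on the sphere of radius $r_s$, gives the required factorization of the remainder.

Let $F^s_k$ be a removed term, with $k=2j+1$. Apply Lemma \ref{Lfac} with the interval $[j,j+1]$, and keep the part of degree $k$ of each product. This factors $F^s_k$ at a cost
\[
\lesssim\sqrt{\omega_{k-1}\omega_{k+1}}\,\|F^s_k\|_1=\kappa_k^{-1}\omega_k\|F^s_k\|_1\le e^2\kappa_k^{-1}N_s(F^s).
\]
This proves (b).

(b)$\Rightarrow$(c). Clearly $\|H_{P_\omega\varphi}\|\le\|\varphi\|_\infty$. Conversely, let $H_g$ be bounded, and let $F=\sum f^ih^i$ be a polynomial factored as in (b). Taking the homogeneous part of a given degree is continuous on $A^1_\omega$. Hence
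\[
\Big|\int F\overline g\,d\mu\Big|=\lim_N\Big|\sum_iH_{\mathcal F_Ng}(f^i,h^i)\Big|\le C\|H_g\|\,\|F\|_{A^1_\omega}.
\]
The Hahn--Banach theorem provides $\varphi$ with $P_\omega\varphi=g$ and $\|\varphi\|_\infty\le C\|H_g\|$.

(c)$\Rightarrow$(a). By the open mapping theorem, $|\int F\overline g\,d\mu|\le C\|H_g\|\,\|F\|_{A^1_\omega}$ for all polynomials $F$ and $g$. Let $k$ be odd, and take $F=z_1^k$ and $g=(\omega_k/\omega_{2k})z_1^k$. The form \eqref{Gamma} is then block anti-diagonal, with blocks of norm at most $\kappa_k$. Therefore $\int|\zeta_1|^{2k}d\sigma\le C\kappa_k\int|\zeta_1|^kd\sigma$. Both integrals are comparable to $k^{1-n}$, and (a) follows.

\subsection{Compactness}
The functions $\psi(|z|)z^\alpha\bar z^{\alpha'}$ with $\psi\in C_c[0,\infty)$ span a dense subspace of $C_0(\C^n)$. Their projections are polynomials, which give forms of finite rank. So $H_{P_\omega\varphi}$ is compact for every $\varphi\in C_0(\C^n)$.

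Conversely, assume (a) and let $H_g\ne0$ be compact. Write $g=P_\omega\varphi$ with $\|\varphi\|_\infty\le C\|H_g\|$, and choose $N$ with $\|H_g-H_{\mathcal F_Ng}\|\le\|H_g\|/4$. Approximate $\varphi$ in $L^2(\mu)$ by $\psi\in C_c(\C^n)$ with $\|\psi\|_\infty\le\|\varphi\|_\infty$. The operator $P_\omega\mathcal F_N=\mathcal F_NP_\omega$ has finite dimensional range, so we can arrange that
\[
\|H_g-H_{P_\omega\mathcal F_N\psi}\|\le\|H_g\|/2 .
\]
Repeat the argument with $g-P_\omega\mathcal F_N\psi$ in place of $g$, and continue. We obtain a uniformly convergent series in $C_0(\C^n)$ whose sum projects onto $g$. \qed

\section{Membership in Schatten classes}

Throughout this section $0<p<\infty$ and $q=\min(p,1)$, and all constants depend only on $n$, $p$ and $\theta$. The restriction of a form $B$ to $\PP_I\times\PP_{I'}$ is denoted by $B[I,I']$. We first prove two local estimates for the unweighted forms
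\[
\Gamma_u(f,h)=\int_\Sp fh\,\overline u\,d\sigma .
\]
The notation $K,T,D,d$ is that of Section 2.1.

\begin{lemma}\label{Lup}
Let $u$ be adapted, and let $I,I'\subset[0,100K]$ be intervals of at most $100T$ integers. Then
\[
\|\Gamma_u[I,I']\|_{S_p}^p\lesssim\Big(\frac{|I|\,|I'|}{T^2}\Big)^{q/2}D\,\|u\|_p^p .
\]
\end{lemma}

\begin{proof}
Point evaluations on $\Sp$ have norm $(\dim\PP_I)^{1/2}\lesssim(|I|K^{n-1})^{1/2}$ on $\PP_I$. This gives the estimate for $p=1$ and all $u\in L^1(\Sp)$. Interpolation with $\|\Gamma_u\|\le\|u\|_\infty$ gives it for $p\ge1$.

Let $p<1$. Partition $\Sp$ into Borel sets $Q$, each containing a ball of radius $\frac14$ and contained in the concentric ball of radius $\frac12$. We claim that the restriction map $\PP_I\to L^2(Q,\sigma)$ has $S_p$ norm $\lesssim(|I|/T)^{1/2}$.

We may assume that the center is $(1,0,\dots,0)$. Then $|\zeta'|^2\le1/K$ and $|\log\zeta_1|\le1/T$ for $\zeta=(\zeta_1,\zeta')\in Q$. An orthonormal basis of $\PP_I$ consists of the monomials $c_{j\alpha}\zeta_1^j\zeta'^{\alpha}$ with $j+|\alpha|\in I$, where
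\[
c_{j\alpha}^2=\frac{(j+|\alpha|+n-1)!}{(n-1)!\,j!\,\alpha!}\le\frac{(CK)^{n-1+|\alpha|}}{\alpha!}.
\]
Let $j_\alpha$ be the least $j$ occurring with a given $\alpha$, and expand
\[
\zeta_1^j=\zeta_1^{j_\alpha}\sum_{m\ge0}\Big(\frac{j-j_\alpha}{T}\Big)^m\frac{(T\log\zeta_1)^m}{m!}.
\]
This writes the restriction map as a sum of rank one operators indexed by $(\alpha,m)$. Since $\sigma(Q)\lesssim1/D$, their norms are $\lesssim(|I|/T)^{1/2}C^{|\alpha|+m}/(m!\sqrt{\alpha!})$. The claim follows by summing $p$-th powers.

The form $\int_Qfh\overline u\,d\sigma$ on $\PP_I\times\PP_{I'}$ therefore has $S_p$ norm $\lesssim(|I||I'|/T^2)^{1/2}\sup_Q|u|$. Finally, $\sum_Q\sup_Q|u|^p\lesssim D\|u^*\|_p^p\lesssim D\|u\|_p^p$ by Lemma \ref{Lker}.
\end{proof}

The next lemma contains the first absorption argument.

\begin{lemma}\label{Llow}
Let $u$ be adapted, let $\phi,\phi'$ be bumps supported in $I,I'$, and put
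\[
v=\sum_j\frac{K^{n-1}}{m_j}\,\frac{(\phi*\phi')(j)}{T}\,u_j .
\]
Then, for every $R\ge1$,
\[
D\|v\|_p^p\lesssim R^{2n}\,\|\Gamma_u[I,I']\|_{S_p}^p+R^{-1}D\|u\|_p^p .
\]
\end{lemma}

\begin{proof}
Define the test functions $f^\zeta(z)=D^{1/2}T^{-1}\sum_j\phi(j)\langle z,\zeta\rangle^j$, and define $h^\zeta$ in the same way from $\phi'$. Then $\Gamma_u(f^\zeta,h^\zeta)=\overline{v(\zeta)}$. By Lemma \ref{Lker}(a) and \eqref{int}, for every $N$,
\begin{equation}\label{off}
|\Gamma_u(f^\zeta,h^\eta)|\le C_N\,u^*(\zeta)(1+d(\zeta,\eta))^{-N}.
\end{equation}
Likewise, $|\langle f^\zeta,f^\eta\rangle|$ and $|\langle h^\zeta,h^\eta\rangle|$ are at most $C_N(1+d(\zeta,\eta))^{-N}$.

Let $Z\subset\Sp$ be a maximal $R$-separated set. Then $\#Z\gtrsim D/R^{2n}$. A ball of radius $r\ge1$ contains $\lesssim r^{2n}$ points of $Z$, so
\[
\sum_{\eta\in Z\setminus\{\zeta\}}(1+d(\zeta,\eta))^{-2n-1}\lesssim R^{-1},\qquad\zeta\in Z .
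\]
By Schur's test, the Gram matrices of $\{f^\zeta\}_{\zeta\in Z}$ and $\{h^\zeta\}_{\zeta\in Z}$ are uniformly bounded. Hence the matrix $(\Gamma_u(f^\zeta,h^\eta))_{\zeta,\eta\in Z}$ has $S_p$ norm $\lesssim\|\Gamma_u[I,I']\|_{S_p}$.

If $p\le1$, write its diagonal as the whole matrix minus the off-diagonal part, and use \eqref{off} with $N=(2n+1)/p$. This gives
\[
\sum_{\zeta\in Z}|v(\zeta)|^p\lesssim\|\Gamma_u[I,I']\|_{S_p}^p+R^{-1}\sum_{\zeta\in Z}u^*(\zeta)^p .
\]
If $p>1$, the same holds without the last term. The inequality remains valid with $UZ$ in place of $Z$, for every unitary $U$. Average over $U$, multiply by $D/\#Z$, and apply Lemma \ref{Lker}(b).
\end{proof}

We now return to the form $\Gamma$ of \eqref{Gamma}. For integers $i,l$ put
\begin{gather*}
I_i=\{j\ge0:\lfloor\lambda(2j)\rfloor=i\},\qquad J_l=\{k\ge0:\lfloor\lambda(k)\rfloor=l\},\\
\gamma_k=(k+1)^{n-1}\kappa_k^p\|W_kg\|_p^p,\qquad\beta_l=\sum_{k\in J_l}\gamma_k .
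\end{gather*}
These sets are finite, because $\lambda(x)\ge\log(1+x)$. Our goal is the estimate $\|\Gamma\|_{S_p}^p\asymp\sum_l\beta_l$.

By \eqref{near}, $W_kg$ is adapted for $K=k+1$ and $T=\rho(k)$; it equals $b_k$ when $\rho(k)=1$. For every $k>0$, the weight in \eqref{Gamma} factors as
\begin{equation}\label{split}
e^{-\Delta(j+j',|j-j'|)/2}=e^{-E_k(2j)/2}\,e^{-E_k(2j')/2}\,e^{E_k(j+j')}.
\end{equation}

\begin{proposition}\label{Poff}
There is $c>0$ such that, for $0\le i\le i'$,
\[
\|\Gamma[I_i,I_{i'}]\|_{S_p}^p\lesssim e^{-c(i'-i)}\sum_{l=i-1}^{i'+1}\beta_l .
\]
\end{proposition}

\begin{proof}
For a pair $(j,j')$ write $k=j+j'$ and $y=|j-j'|$. Put $G(j,j')=\Delta(k,y)$ if $y\ge2$, and $G(j,j')=0$ otherwise. Then
\begin{equation}\label{G}
e^{-\Delta(k,y)/2}\le\kappa_k\,e^{-G(j,j')/3}.
\end{equation}
This is clear for even $k$ and for $y=1$. For odd $k$ and $y\ge3$ it follows from $\Delta(k,y)\ge3\Delta(k,1)$. The inequality $y\lesssim\rho(k)(1+G)$ holds by Lemma \ref{Ltau}(a). Lemma \ref{Ltau}(c) also holds with $G$ in place of $\Delta$, since $\rho\ge1$.

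Call a dyadic square of pairs of nonnegative integers \emph{small} if its side $s$ is $1$, or if $8s\le\rho(j+j')$ at all its points. The maximal small squares, which we call \emph{tiles}, partition the set of pairs. By maximality and the Lipschitz property of $\rho$, we have $s\asymp\rho(j+j')$ on each tile.

Let $I\times I'$ be a nonempty intersection of a tile with $I_i\times I_{i'}$. We choose a point $(j_0,j_0')$ in it as follows. If $s=1$, there is only one point. Otherwise fix any $k\in I+I'$, and let $j_0$ and $j_0'$ minimize $E_k(2j)$ over $I$ and $I'$ respectively. Put $k_0=j_0+j_0'$, $G_0=G(j_0,j_0')$ and $l=\lfloor\lambda(k_0)\rfloor$. Note that $i\le l\le i'$.

Let $k'$ be an integer with $|k'-k_0|\le\rho(k_0)/8$, and take $K=k'+1$ and $T=\rho(k')$. Every $m\in I+I'$ satisfies $|m-k'|\le T/2$, so the part of degree $m$ of $W_{k'}g$ is $b_m$. We claim that
\[
\|\Gamma[I,I']\|_{S_p}\le e^{-\Delta(k_0,|j_0-j_0'|)/2}\,\|\Gamma_u[I,I']\|_{S_p}
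\]
for an adapted $u$ with $\|u\|_p\lesssim\|W_{k'}g\|_p$. If $s=1$, take $u=W_{k'}g$. If $s>1$, take $u=e^{E_k}\cdot W_{k'}g$. The inequality then follows from \eqref{split} and $E_k(k_0)\ge0$, and the bound for $\|u\|_p$ from Lemmas \ref{Ltau}(b) and \ref{Lker}(b).

We have $\kappa_{k_0}\asymp\kappa_{k'}$, because either $k'=k_0$ or \eqref{near} applies. Thus Lemma \ref{Lup} and \eqref{G} give
\[
\|\Gamma[I,I']\|_{S_p}^p\lesssim e^{-pG_0/3}\Big(\frac{|I|\,|I'|}{\rho(k_0)^2}\Big)^{q/2}\rho(k_0)\,\gamma_{k'} .
\]
There are $\gtrsim\rho(k_0)$ admissible values of $k'$, all in $J_{l-1}\cup J_l\cup J_{l+1}$. Averaging over them replaces $\rho(k_0)\gamma_{k'}$ by $\widetilde\beta_l=\beta_{l-1}+\beta_l+\beta_{l+1}$. Moreover, $|I|\lesssim\min(\rho(2j_0),\rho(k_0))$ and $|I'|\lesssim\min(\rho(2j_0'),\rho(k_0))$. By Lemma \ref{Ltau}(c), there is $c_1>0$ such that
\[
\|\Gamma[I,I']\|_{S_p}\lesssim e^{-G_0/6}\,e^{-c_1(i'-i)}\,\widetilde\beta_l^{1/p}.
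\]

Fix $l$ and $m\ge0$, and let $\rho_l$ be any value of $\rho$ on $J_l$. The pairs with $j+j'\in J_l$ and $G(j,j')\le m$ lie in a rectangle of dimensions $\lesssim\rho_l$ by $\lesssim(1+m)\rho_l$. They meet $\lesssim1+m$ tiles, since those tiles have side $\asymp\rho_l$. So, for each $l$, the sum of $e^{-qG_0/6}$ over the corresponding tiles is bounded. It follows that
\[
\|\Gamma[I_i,I_{i'}]\|_{S_p}^q\lesssim e^{-c_1q(i'-i)}\sum_{l=i}^{i'}\widetilde\beta_l^{\,q/p}.
\]
This is the desired estimate if $p\le1$. For $p>1$, apply H\"older's inequality and decrease the exponent.
\end{proof}

In the other direction, let $\widetilde I_l$ be the union of the sets $I_i$ with $|i-l|\le23$.

\begin{proposition}\label{Pdiag}
For every $l\ge0$ and $R\ge1$,
\[
\beta_l\lesssim R^{2n}\,\|\Gamma[\widetilde I_l,\widetilde I_l]\|_{S_p}^p+R^{-1}\sum_{|l'-l|\le23}\beta_{l'} .
\]
\end{proposition}

\begin{proof}
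Since $\sum_{k\in J_l}1/\rho(k)\lesssim1$, it suffices to bound $\rho(k)\gamma_k$ by the right-hand side for each $k\in J_l$. Put $K=k+1$, $T=\rho(k)$, $j_0=\lfloor k/2\rfloor$ and $j_0'=\lceil k/2\rceil$.

If $T=1$, let $\phi,\phi'$ be the indicators of $\{j_0\}$ and $\{j_0'\}$. On these degrees $\Gamma=\Gamma_u$ with $u=\kappa_kb_k$, and Lemma \ref{Llow} gives the bound.

Suppose that $T>1$, so that \eqref{near} holds. Take
\[
\phi(j)=\theta\Big(\frac{j-j_0}{T}\Big),\qquad\phi'(j)=\theta\Big(\frac{j-j_0'}{4T}\Big),\qquad
u=\sum_m\theta\Big(\frac{m-k}{10T}\Big)e^{E_k(m)}b_m ,
\]
and let $I,I'$ be the supports of $\phi,\phi'$. We have $|2j-k|\le9T$ on $I\cup I'$, and $|m-k|\le5T$ on $I+I'$. Also $|\lambda(x)-\lambda(k)|\le22$ for $|x-k|\le11T$. Hence $I,I'\subset\widetilde I_l$, and \eqref{split} and Lemma \ref{Ltau}(b) give
\[
\|\Gamma_u[I,I']\|_{S_p}\le e\,\|\Gamma[\widetilde I_l,\widetilde I_l]\|_{S_p}.
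\]

For $|m-k|\le T$, the convolution $(\phi*\phi')(m)$ has the constant value $\sum\phi\asymp T$. So $W_kg$ is obtained from the polynomial $v$ of Lemma \ref{Llow} by applying the bump
\[
m\mapsto\theta\Big(\frac{m-k}{T}\Big)\,e^{-E_k(m)}\,\frac{m_m}{K^{n-1}}\,\frac{T}{\sum\phi},
\]
where $m_m$ is the dimension $m_j$ at $j=m$. By Lemma \ref{Lker}(b), $T\gamma_k\lesssim D\|v\|_p^p$.

It remains to estimate $u$. Use a smooth partition of unity to split it into boundedly many pieces, each with degrees in a set of diameter at most $T/8$. Consider one piece, and any integer $k'$ within $T/8$ of one of its degrees. Since $\rho(k')\ge T/2$, the piece is obtained by applying a bump to $W_{k'}g$. There are $\gtrsim T$ such $k'$, and they satisfy $\kappa_{k'}\asymp1$ and $|k'-k|\le11T$. Averaging over $k'$, we get
\[
D\|u\|_p^p\lesssim\sum_{|k'-k|\le11T}\gamma_{k'}\le\sum_{|l'-l|\le23}\beta_{l'} .
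\]
The proposition now follows from Lemma \ref{Llow}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{T2}]
Assume first that $\sum\beta_l<\infty$. For an integer $m$, let $\Gamma^{(m)}$ be the orthogonal sum over $i$ of the blocks $\Gamma[I_i,I_{i+m}]$. By Proposition \ref{Poff} and the symmetry of $\Gamma$,
\[
\|\Gamma^{(m)}\|_{S_p}^p\lesssim(|m|+3)\,e^{-c|m|}\sum_l\beta_l .
\]
The subadditivity of $\|\cdot\|_{S_p}^q$ gives $\|\Gamma\|_{S_p}^p\lesssim\sum_l\beta_l$.

Conversely, let $\Gamma\in S_p$, and put $B(L)=\sum_{l\le L}\beta_l$. We begin with a crude bound. Testing $\Gamma$ on $\langle z,\zeta\rangle^{\lfloor k/2\rfloor}$ and $\langle z,\zeta\rangle^{\lceil k/2\rceil}$ gives $\kappa_k\|b_k\|_\infty\lesssim\|\Gamma\|$. Together with \eqref{near}, this shows that $\gamma_k\lesssim(k+1)^{n-1+p}\|\Gamma\|^p$. Since $k+1\le e^{l+1}$ on $J_l$,
\begin{equation}\label{crude}
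B(L)\lesssim e^{(n+p)L}\,\|\Gamma\|^p .
\end{equation}

Fix an integer $M>46$, and divide $\{0,\dots,L\}$ into residue classes modulo $M$. For $l$ in one class $\mathcal J$, the sets $\widetilde I_l$ are pairwise disjoint. Restrict $\Gamma$ to their union, and split the restriction into its diagonal and off-diagonal blocks. For $p\le1$ this gives
\[
\sum_{l\in\mathcal J}\|\Gamma[\widetilde I_l,\widetilde I_l]\|_{S_p}^p\le\|\Gamma\|_{S_p}^p+\sum_{\substack{l,l'\in\mathcal J\\ l\ne l'}}\|\Gamma[\widetilde I_l,\widetilde I_{l'}]\|_{S_p}^p .
\]
For $p>1$, the same holds without the last sum. Distinct indices in one class differ by at least $M$. So, by Proposition \ref{Poff}, the off-diagonal sums of all the classes together are
\[
\lesssim\sum_{m\ge M}(m+49)\,e^{-cm}\,B(L+24)\lesssim e^{-cM/2}B(L+24).
\]
Combining this with Proposition \ref{Pdiag}, we obtain
\[
B(L)\le CR^{2n}M\,\|\Gamma\|_{S_p}^p+C\big(R^{-1}+R^{2n}e^{-cM/2}\big)B(L+24),
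\]
with $C$ independent of $L$, $R$ and $M$.

Choose first $R$ and then $M$ so that the coefficient of $B(L+24)$ is at most $\varepsilon=\frac12e^{-24(n+p)}$. Iterating $N$ times gives
\[
B(L)\le2CR^{2n}M\,\|\Gamma\|_{S_p}^p+\varepsilon^NB(L+24N).
\]
By \eqref{crude}, the last term tends to $0$ as $N\to\infty$. Letting $L\to\infty$, we conclude that $\sum_l\beta_l\lesssim\|\Gamma\|_{S_p}^p$.
\end{proof}

\end{document}
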